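\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\R{\mathbb{R}}
\def\TF{\mathrm{TF}}
\def\eps{\varepsilon}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cK{\mathcal{K}}
\def\dG{\mathrm{d}\Gamma}
\def\cH{c^{\mathrm H}}
\def\cD{c^{\mathrm D}}

\title{\bf The Exchange Term for Two-dimensional Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a planar atom with nuclear charge $Z$, $N=\lambda Z$ spinless electrons and
interaction $|x|^{-1}$, we prove the energy expansion
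\[
E(N,Z)=-\tfrac12Z^2\ln Z+\big(E^{\TF}(\lambda)+\tfrac12\cH\big)Z^2
-\tfrac{8}{3\sqrt\pi}Z^{3/2}\textstyle\int\rho_\lambda^{3/2}+O\big(Z(\ln Z)^C\big),
\]
where $\rho_\lambda$ is the Thomas-Fermi density. Nam, Portmann and Solovej
obtained the first two terms with remainder $o(Z^2)$ and conjectured that the
third has order $Z^{3/2}$. As a by-product, the radius of the neutral atom is at
least $Z^{1/3}(\ln Z)^{-C}$.
\end{abstract}

\tableofcontents

\section{Introduction}

We study $N$ spinless electrons that move in a plane around a fixed nucleus of
charge $Z$, all forces being those of three-dimensional electrostatics. The
Hamiltonian is
\[
H_{N,Z}=\sum_{i=1}^N\Big(-\frac12\Delta_i-\frac{Z}{|x_i|}\Big)
+\sum_{i<j}\frac1{|x_i-x_j|}\qquad\text{on }\bigwedge^NL^2(\R^2),
\]
and $E(N,Z)$ denotes the infimum of its spectrum.

Nam, Portmann and Solovej \cite{NPS} proved that, if $Z\to\infty$ and
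$N/Z\to\lambda>0$,
\begin{equation}\label{eq:NPS}
E(N,Z)=-\tfrac12Z^2\ln Z+\big(E^{\TF}(\lambda)+\tfrac12\cH\big)Z^2+o(Z^2).
\end{equation}
Here $E^{\TF}$ is a Thomas-Fermi (TF) energy, $\cH=1-3\ln2-2\gamma_E$, and
$\gamma_E$ is Euler's constant. They conjectured that the following term has
order $Z^{3/2}$. Related work includes Lieb-Oxford type bounds in the plane
\cite{BT}, studies of the planar TF equation \cite{OHK}, and formal expansions
for quantum dots \cite{KR}. We know of no earlier improvement of
\eqref{eq:NPS}. Our first result proves the conjecture, identifies the
coefficient, and bounds the rest by $Z$ up to logarithms.

\begin{theorem}[Ground state energy]\label{thm:energy}
Fix $0<\lambda_0<1$. There is $C>0$ such that, whenever $Z\ge C$ and
$\lambda:=N/Z\in[\lambda_0,\lambda_0^{-1}]$,
\[
\Big|E(N,Z)+\frac12Z^2\ln Z-\Big(E^{\TF}(\lambda)+\frac12\cH\Big)Z^2
+\cD Z^{3/2}\int_{\R^2}\rho_\lambda^{3/2}\Big|\le CZ(\ln Z)^C .
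\]
Here $\cD=8/(3\sqrt\pi)$ and $\rho_\lambda$ is the TF minimizer
(Section~\ref{sec:TF}). For $\lambda\ge1$,
\[
\rho_\lambda(x)=\frac1{2\pi}\int_0^\infty\frac{te^{-t}\,dt}{(t^2+|x|^2)^{3/2}},
\qquad E^{\TF}(\lambda)+\frac12\cH=-\frac14-\ln2-\frac{\gamma_E}2 .
\]
\end{theorem}

\begin{remark}
The new term is Dirac's exchange energy. For three-dimensional atoms the
exchange term was derived by Fefferman and Seco \cite{FS}, together with
Schwinger's correction to the eigenvalue sum, which has the same order. In the
plane the eigenvalue sum contributes nothing at order $Z^{3/2}$.

Formal calculations for quantum dots put the correlation energy at order $N$
\cite{KR}, so we expect that the power of $Z$ in our remainder cannot be
lowered. We do not prove this, and we do not track the power of the logarithm.
\end{remark}

\begin{theorem}[Size of neutral atoms]\label{thm:radius}
There are $c,C>0$ such that, for integers $Z\ge C$, the density of every ground
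state $\Psi$ of $H_{Z,Z}$ satisfies
\[
\int_{|x|\ge r}\rho_\Psi\ge\frac{cZ}r\qquad\text{for }1\le r\le Z^{1/3}(\ln Z)^{-C}.
\]
\end{theorem}

\begin{remark}
In particular, the radius outside which one electron remains is at least
$Z^{1/3}(\ln Z)^{-C}$. In \cite{NPS} it was shown to diverge, without a rate.
\end{remark}

As in \cite{NPS}, we compare the atom with free fermions in the TF potential.
To do so with an error close to $Z$ we need three ingredients.

The first is a pointwise Weyl law for potentials with essentially two bounded
derivatives, which is the regularity available at the edge of a TF ion. We use
H\"ormander's Tauberian method \cite{Ho} and the multiscale analysis of Ivrii
and Sigal \cite{IS}. The input is a version of Fujiwara's short-time formula
\cite{Fu}, proved with wave packets in the spirit of \cite{Ta,CNR}. For other
recent local Weyl laws see \cite{DL,CL}.

The second is the treatment of the nucleus. We compare with hydrogen, an idea
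used in \cite{SS,NPS}. The pointwise Weyl law is too crude for this comparison
at our precision. Instead we apply complex dilations \cite{AC}, which make the
Coulomb operator coercive at zero energy, so that two steps of the resolvent
expansion suffice.

The third is a correlation estimate. Like Bach \cite{Ba} and Graf and Solovej
\cite{GS}, we decompose the Coulomb kernel following Fefferman and de la Llave
\cite{FL}. We then control the errors by the energy of the particle-hole
excitations rather than by their number. This principle is familiar for
homogeneous Fermi gases \cite{HPR,FGHP,BPSS,CHN}; we prove a pointwise form of it
that needs no translation invariance.

Section~\ref{sec:prelim} collects tools and Section~\ref{sec:TF} treats TF
theory. The one-body analysis is in Section~\ref{sec:semi} and the correlation
estimate in Section~\ref{sec:corr}. Section~\ref{sec:proofs} completes the proofs
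of the two theorems. Three auxiliary lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $Z$ is large and
\[
h=(2Z)^{-1/2},\qquad\Lambda=\ln(1/h),\qquad R=4h^{-2}.
\]
The positive constants $c,C$ depend only on $\lambda_0$ and on the constants in
the hypotheses of the statement at hand. We write $A\prec B$, or $A=O_\prec(B)$,
if $|A|\le C\Lambda^CB$. We put $a_+=\max\{a,0\}$ and $a_-=\min\{a,0\}$. The disc
with center $z$ and radius $t$ is $B(z,t)$.

\subsection{Hydrogen}

The negative eigenvalues of $-h^2\Delta-|x|^{-1}$ are $-h^{-2}(2n+1)^{-2}$ with
multiplicity $2n+1$, $n\ge0$ \cite{Y}. The next lemma sharpens the remainder in
the corresponding lemma of \cite{NPS}; see the Appendix.

\begin{lemma}[Hydrogen semiclassics]\label{le:hyd}
For $0<\mu\le1$,
\[
\Tr[-h^2\Delta-|x|^{-1}+\mu]_-=(4h^2)^{-1}\big[\ln(2h^2\mu)+\cH\big]+O(\mu).
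\]
\end{lemma}

The function $|x|^{-1}$ belongs to the Kato class of $\R^2$. Let
$K=-\hbar^2\Delta+q$, where $0<\hbar\le1$ and $q\ge-C-|x|^{-1}$ is in this class.
The heat kernel bounds in \cite[Section B.7]{Si}, the Feynman-Kac formula and
scaling give
\begin{equation}\label{eq:heat}
e^{-sK}(x,x)\le C\hbar^{-2}s^{-1}e^{Cs/\hbar^2},\qquad\text{hence}\qquad
\|(K+C\hbar^{-2})^{-1}\|_{L^1\to L^2}\le C .
\end{equation}
If $F(E)=O((1+|E|)^{-2})$ on the spectrum, then $F(K)$ has a continuous kernel
\cite{Si}, and $|F(K)(x,y)|^2\le|F|(K)(x,x)\,|F|(K)(y,y)$.

\subsection{The Propagator at Short Times}

The following lemma is also proved in the Appendix. What matters is that third
derivatives enter only through a logarithm.

\begin{lemma}[Short-time kernel]\label{le:prop}
Let $q\in C^3(\R^2)$ be real and bounded, with $|\nabla^2q|\le\kappa$ and
$|\nabla^3q|\le\kappa M$, $M\ge2$. Let $0<\hbar\le1$, $0<|t|\le1$ and
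$\kappa t^2\ln M\le c$, where $c$ is a small absolute constant. With
$x_u=y+u(x-y)$, write the classical action as
\begin{gather*}
S(t,x,y)=\frac{|x-y|^2}{4t}-t\int_0^1q(x_u)\,du+\frac{\psi(t^2)}t,\\
\psi(\eps)=\min_{\gamma\in H_0^1}\int_0^1\Big(\tfrac14|\gamma'|^2
-\eps\big[q(x_u+\gamma)-q(x_u)\big]\Big)du .
\end{gather*}
Then, for $K=-\hbar^2\Delta+q$ and almost every $(x,y)$,
\begin{equation}\label{eq:prop}
\Big|e^{-itK/\hbar}(x,y)-\frac{e^{iS(t,x,y)/\hbar}}{4\pi i\hbar t}\Big|
\le\frac{C\kappa|t|\ln M}{\hbar}.
\end{equation}
Moreover $\psi(0)=\psi'(0)=0$ and $|\psi''|\le C\max_u|\nabla q(x_u)|^2$ on
$[0,t^2]$. On the diagonal, $S(t,x,x)=-t(q+b_t)(x)$ with
\begin{equation}\label{eq:bt}
|b_t|\le Ct^2|\nabla q|^2,\qquad|\nabla b_t|\le C\kappa t^2|\nabla q|,\qquad
|\nabla^2b_t|\le C\kappa .
\end{equation}
\end{lemma}

\subsection{Coulomb Potential}

The direct and exchange energies are
\[
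D(f)=\frac12\iint\frac{f(x)f(y)}{|x-y|}\,dxdy,\qquad
X(P)=\frac12\iint\frac{|P(x,y)|^2}{|x-y|}\,dxdy .
\]
For real $f$ we have $0\le D(f)\le C\|f\|_{4/3}^2$, the upper bound being the
Hardy-Littlewood-Sobolev inequality. On the set of discs $B=B(z,t)$ we use the
measure $dB=c_2t^{-4}dz\,dt$. By Euclidean invariance and scaling, $c_2>0$ can
be chosen so that
\begin{equation}\label{eq:FL}
\frac1{|x-y|}=\int1_B(x)1_B(y)\,dB .
\end{equation}
This is the planar form of the decomposition in \cite{FL}.

\section{Thomas-Fermi Theory}\label{sec:TF}

The TF energy $E^{\TF}(\lambda)$ is the infimum of
\[
\mathcal E^{\TF}(\rho)=\int\Big(\pi\rho^2-\frac\rho{|x|}
+\frac1{4\pi}[|x|^{-1}-1]_+^2\Big)dx+D(\rho)
\]
over $\rho\ge0$ with $\int\rho\le\lambda$. We quote the following from
\cite[Sections 2.3 and 3]{NPS}.

\begin{theorem}[Nam, Portmann and Solovej]\label{thm:TF}
For $\lambda>0$ there is a unique minimizer $\rho_\lambda$. It is radial, has
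mass $\min\{\lambda,1\}$, and solves
\[
2\pi\rho_\lambda=[V_\lambda]_+,\qquad
V_\lambda:=|x|^{-1}-\rho_\lambda*|x|^{-1}-\mu_\lambda,
\]
with $\mu_\lambda\ge0$. If $\lambda\ge1$, then $\rho_\lambda=\rho_1$ and
$\mu_\lambda=0$. Moreover $\rho_\lambda*|x|^{-1}\le2\sqrt2|x|^{-1/2}+3$.
\end{theorem}

In the rest of this section $\lambda,\lambda'\le1$. The TF equation gives
\begin{gather}
E^{\TF}(\lambda)+\mu_\lambda\lambda
=-\frac1{4\pi}\int\big([V_\lambda]_+^2-[|x|^{-1}-1]_+^2\big)-D(\rho_\lambda),
\label{eq:dual}\\
E^{\TF}(\lambda)\ge E^{\TF}(\lambda')+\mu_{\lambda'}(\lambda'-\lambda)
+\pi\|\rho_\lambda-\rho_{\lambda'}\|_2^2 .\label{eq:convex}
\end{gather}
Indeed, the two sides of \eqref{eq:convex} differ by
$D(\rho_\lambda-\rho_{\lambda'})-\int[V_{\lambda'}]_-\rho_\lambda\ge0$.
Integrating $2\pi\rho_\lambda\le[|x|^{-1}-\mu_\lambda]_+$ yields
$\mu_\lambda\le(2\lambda)^{-1}$, and the last bound in Theorem~\ref{thm:TF}
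forces $\mu_\lambda\to\infty$ as $\lambda\to0$. We fix
$\lambda_1\in(0,\lambda_0]$ with
\begin{equation}\label{eq:lambda1}
\mu_{\lambda_1}\ge2/\lambda_0 .
\end{equation}
Uniformly for $\lambda\in[\lambda_1,1]$, the function $[V_\lambda]_-$ is bounded
and vanishes on a disc $|x|\le c_0$.

\subsection{The Neutral Solution}

Define
\[
\rho_*(x)=\frac1{2\pi}\int_0^\infty\frac{te^{-t}\,dt}{(t^2+|x|^2)^{3/2}},\qquad
U_*(x)=\int_0^\infty\frac{e^{-t}\,dt}{(t^2+|x|^2)^{1/2}} .
\]
Being an average of Poisson kernels, $\rho_*$ has Fourier transform
$(1+|k|)^{-1}$, mass $1$, and potential $\rho_**|x|^{-1}=U_*$. It is comparable
to $|x|^{-3}$ for $|x|\ge1$. Integration by parts shows that
$2\pi\rho_*=|x|^{-1}-U_*$. This function is known in physics as the screened
potential of Stern and Howard \cite{SH}.

\begin{lemma}[TF potential]\label{le:TF}
For $\lambda\in[\lambda_1,1]$,
\[
V_\lambda=|x|^{-1}-U_*-g_\lambda,\qquad g_\lambda:=-\rho_**[V_\lambda]_-\in[0,C],
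\]
and $\lambda\mapsto g_\lambda$ is continuous in $L^\infty$. Moreover
$\rho_\lambda\le\rho_*=\rho_1$ and $E^{\TF}(1)=\frac12(\gamma_E+\ln2)-\frac34$.
\end{lemma}

\begin{proof}
We have
$\rho_**V_\lambda=U_*-\rho_\lambda*U_*-\mu_\lambda
=V_\lambda-2\pi\rho_*+\rho_**[V_\lambda]_+$,
which is the stated formula. It implies $\rho_\lambda\le\rho_*$, with equality
for $\lambda=1$ because the masses agree.

As $\lambda'\to\lambda$, the difference $\rho_\lambda-\rho_{\lambda'}$ stays
bounded in $L^1\cap L^\infty$. It tends to $0$ in $L^2$, by adding
\eqref{eq:convex} to the same inequality with $\lambda,\lambda'$ exchanged. Hence
its Coulomb potential tends to $0$ uniformly. The TF equation on $|x|\le c_0$
then gives $\mu_{\lambda'}\to\mu_\lambda$, and continuity follows.

Finally, $D(\rho_*)=\frac12\int_0^\infty(1+k)^{-2}dk=\frac12$, and completing the
square gives
\[
E^{\TF}(1)=\frac12+\frac1{4\pi}\int\big(U_*^2-|x|^{-2}+[|x|^{-1}-1]_+^2\big).
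\]
Over a large disc $|x|\le L$ the last two terms integrate to
$-2\pi(\ln L+\frac32)$. Up to $o(1)$, the first one integrates to
$2\pi\iint e^{-t-t'}\ln\frac{2L}{t+t'}\,dtdt'=2\pi(\ln(2L)-1+\gamma_E)$.
\end{proof}

\subsection{The Reference Potential}

\begin{definition}[Admissible potentials]
A function $U\in C^3(\R^2\setminus\{0\})$ is \emph{admissible} if
$h^2\le U\le C(1+|x|^{-1})$ and, for $0<|x|\le h^{-3}$,
\[
|\nabla U|\prec|x|^{-2},\qquad|\nabla^2U|\prec|x|^{-3},\qquad
|\nabla^3U|\le h^{-C}|x|^{-4}.
\]
We then write $H_U=-h^2\Delta-|x|^{-1}+U$ and
\[
\cS(U)=\Tr[H_U]_-+\frac1{8\pi h^2}\int\big([|x|^{-1}-U]_+^2-[|x|^{-1}-1]_+^2\big).
\]
\end{definition}

By comparison with hydrogen, $H_U\ge-h^{-2}$, its essential spectrum lies in
$[h^2,\infty)$, and it has at most $Ch^{-4}$ nonpositive eigenvalues. Let
$\eta_h\ge0$ be a standard radial mollifier supported in $|x|\le h^2$. The next
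lemma is proved in the Appendix.

\begin{lemma}[Reference potential]\label{le:ref}
There is a constant $C_1\ge1$ such that, for all $\lambda\in[\lambda_1,1]$,
\[
U_\lambda:=U_*+\eta_h*g_\lambda+C_1h^2
\]
is admissible and
\begin{equation}\label{eq:ref}
V_\lambda-Ch^2\le|x|^{-1}-U_\lambda\le V_\lambda-h^2 .
\end{equation}
As a function of $r=|x|$, $\eta_h*g_\lambda$ extends holomorphically to the
complex disc $|r|\le c_0/8$ and is bounded there by $C$.
\end{lemma}

\section{Semiclassics for the TF Potential}\label{sec:semi}

The energy resolution that we can reach at the point $x$ is
\[
\omega(x)=\min\{h|x|^{-3/2},h^{-2}\}.
\]
The following theorem contains all the one-body information that we need.

\begin{theorem}[Semiclassics for the TF potential]\label{thm:semi}
Let $\lambda\in[\lambda_1,1]$, $H=H_{U_\lambda}$ and $\sigma=Z\rho_\lambda$. Then
\begin{gather}
\cS(U_\lambda)=(4h^2)^{-1}\big[\ln(2h^2)+\cH\big]+O_\prec(1),\label{eq:trace}\\
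1(Z|H|\le E)(x,x)\prec E+Z\omega(x)\qquad(E>0,\ |x|\le2R).\label{eq:dos}
\end{gather}
If $P$ is a projection with $1(H<0)\le P\le1(H\le0)$ and density $\rho_P$, then
\begin{gather}
\|\rho_P\|_1+\|\rho_P\|_2+\int\frac{\rho_P}{|x|}+\|\rho_P-\sigma\|_{4/3}^2\prec Z,
\label{eq:dens}\\
X(P)=\cD\int\sigma^{3/2}+O_\prec(Z).\label{eq:exch}
\end{gather}
\end{theorem}

\subsection{Localization}

Localizing with the IMS formula would be too costly. We use instead the locality
of the Fermi function $f_\delta(E)=(1+e^{E/\delta})^{-1}$, which follows from a
Combes-Thomas argument \cite{CT}.

\begin{lemma}[Localization]\label{le:loc}
Let $h^3\le\hbar\le1$ and $K_j=-\hbar^2\Delta+q_j$, $j=1,2$, where
$-C-|x|^{-1}\le q_j\le h^{-C}(1+|x|^{-1})$. Suppose that $q_1=q_2$ on
$B(x_0,\frac12)$, with $|x_0|\in\{0,1\}$. Let $\Lambda^3\hbar\le\delta\le h^{-C}$,
and let $F(E)$ be $f_\delta(E)$, $f_\delta(E\pm\delta)$ or $Ef_\delta(E)$. Then
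\[
|F(K_1)(x,y)-F(K_2)(x,y)|\le1\qquad\text{for }x,y\in B(x_0,\tfrac18).
\]
\end{lemma}

\begin{proof}
1. Let $\varphi_1,\varphi_2\in C_c^\infty(B(x_0,\frac18))$ have $L^1$-norm one.
For $E_0\in\{0,\pm\delta\}$ we have
\[
f_\delta(E-E_0)=\frac12-\delta\sum_{n\in\mathbb Z}\frac1{E-z_n},\qquad
z_n=E_0+i\pi\delta(2n+1),
\]
and the symmetric partial sums are uniformly bounded. The forms of $K_1$ and
$K_2$ agree on the $\varphi_j$. Hence, for each choice of $F$,
\begin{equation}\label{eq:mats}
|(\varphi_1,[F(K_1)-F(K_2)]\varphi_2)|\le\delta\sum_n(1+|z_n|)
\big|(\varphi_1,[(K_1-z_n)^{-1}-(K_2-z_n)^{-1}]\varphi_2)\big| .
\end{equation}
Fix $z=z_n$ and put $\xi=|\im z|$, $u_1=(K_1-\bar z)^{-1}\varphi_1$,
$u=(K_2-z)^{-1}\varphi_2$. By \eqref{eq:heat}, $\|u_1\|_2+\|u\|_2\le h^{-C}$. Let
$\chi$ be a cutoff equal to $1$ on $B(x_0,0.3)$ and supported in $B(x_0,0.4)$.
Since $(K_1-z)\chi u=\varphi_2-\hbar^2[\Delta,\chi]u$, the last factor in
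\eqref{eq:mats} equals $\hbar^2|(u_1,[\Delta,\chi]u)|$.

2. On the annulus $\frac14<|x-x_0|<\frac12$ we have $(K_2-z)u=0$ and $q_2\ge-C$.
Let $d$ be the distance to the complement of the annulus, and set
$\beta=e^{kd}-1$ with $k=c\,\xi\hbar^{-1}(1+\xi)^{-1/2}$. Write
$a=\hbar\|\beta\nabla u\|_2$, $b=\|\beta u\|_2$ and $b'=b+\|u\|_2$. Testing the
equation with $\beta^2\bar u$ and taking imaginary and real parts gives
\[
\xi b^2\le2\hbar k\,ab',\qquad a^2\le(C+\xi)b^2+2\hbar k\,ab' .
\]
The second inequality implies $a\le C(1+\xi)^{1/2}b'$. For small $c$ the first
then gives $b\le b'/2$, that is, $b\le\|u\|_2$. Thus
$\|[\Delta,\chi]u\|_2\le h^{-C}(1+\xi)^{1/2}e^{-ck}$. Since
$k\ge c\Lambda^{3/2}|2n+1|^{1/2}$, the sum \eqref{eq:mats} is smaller than any
power of $h$.
\end{proof}

\subsection{Semiclassics in the Exterior Region}

The Fermi sea with momentum $k\ge0$ has the kernel
\[
\Pi_k(v)=(2\pi)^{-2}\int_{|p|<k}e^{ip\cdot v}dp=\frac{kJ_1(k|v|)}{2\pi|v|}.
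\]
In this section $m=(x+y)/2$. We begin with potentials without singularity.

\begin{lemma}[Regular potentials]\label{le:model}
Let $h^3\le\hbar\le1$ and $K=-\hbar^2\Delta+q$, where $q\in C^3(\R^2)$,
$-C\le q\le h^{-C}$, $|\nabla q|+|\nabla^2q|\prec1$ and $|\nabla^3q|\le h^{-C}$.
\begin{itemize}
\item[$(i)$] If $|F(E)|\le(1+|E-E_0|/\delta)^{-2}$ with $E_0\in\R$ and
$\delta\ge\hbar$, then $F(K)(x,y)\prec\hbar^{-2}\delta$.
\item[$(ii)$] Let $k=\hbar^{-1}[-q]_+^{1/2}$ and
$G=1+|\nabla q|(|q|+\hbar^2)^{-1/2}$. For $|x-y|\le1$,
\[
1(K<0)(x,y)-\Pi_{k(m)}(x-y)\prec\hbar^{-1}G(m).
\]
\item[$(iii)$] For $\phi\in C_c^1(\R^2)$,
\[
\int\phi(x)\Big([K]_-(x,x)+\frac{[-q(x)]_+^2}{8\pi\hbar^2}\Big)dx
\prec\|\phi\|_1+\|\nabla\phi\|_1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $1\le\kappa\prec1$ that bounds $-q$, $|\nabla q|$ and $|\nabla^2q|$.
Lemma~\ref{le:prop} applies for $|t|\le T_0:=c/(\kappa\Lambda)$. Put $s=|x-y|$,
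\[
S_0=\frac{s^2}{4t}-tq(m),\qquad
F^{\rm W}(x,y)=(2\pi)^{-2}\int F(\hbar^2p^2+q(m))e^{ip\cdot(x-y)}dp .
\]
For $F(E)=e^{-itE/\hbar}$ the distribution $F^{\rm W}$ is
$(4\pi i\hbar t)^{-1}e^{iS_0/\hbar}$. So if
$F(E)=\int\hat F(t)e^{-itE/\hbar}dt$, with $\hat F$ bounded and supported in
$|t|\le T_0$, then
\begin{equation}\label{eq:fourier}
(F(K)-F^{\rm W})(x,y)=\int\hat F(t)\,
\frac{e^{iS/\hbar}-e^{iS_0/\hbar}}{4\pi i\hbar t}\,dt
+O_\prec\Big(\hbar^{-1}\int|t\hat F(t)|\,dt\Big).
\end{equation}
This holds almost everywhere, and everywhere if the kernels are continuous. By
Lemma~\ref{le:prop},
\begin{equation}\label{eq:SS0}
|\partial_t^j(S-S_0)|\le C\kappa s^2|t|^{1-j}
+C(|\nabla q(m)|+\kappa s)^2|t|^{3-j},\qquad j=0,1,2 .
\end{equation}

(i) There is a Schwartz function $F\ge1_{[E_0-\hbar,E_0+\hbar]}$ with
$|\hat F|\le CT_0^{-1}1_{|t|\le T_0}$. It satisfies
$F^{\rm W}(x,x)\prec\hbar^{-1}$. Hence \eqref{eq:fourier} and \eqref{eq:SS0} give
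\[
F(K)(x,x)\prec\hbar^{-1}+\hbar^{-1}\int_0^{T_0}\min\{1,t^3/\hbar\}\frac{dt}t
\prec\hbar^{-1}.
\]
Summing over energy intervals of length $\hbar$ proves (i). The bound in (i)
obviously holds for $F^{\rm W}$ as well.

(ii) Let $\eta$ be an even Schwartz function with integral $1$ and Fourier
transform $\hat\eta$ supported in $[-1,1]$. Write
$\eta^\delta=\delta^{-1}\eta(\cdot/\delta)$, $G=G(m)$ and $T=T_0/G$. By (i) we may
replace $1_{(-\infty,0)}$ by $F=1_{(-\infty,0)}*\eta^{\hbar/T}$ in both kernels.
We have
\[
F(E)=\frac12+\lim_{\eps\to0}\int_{|t|>\eps}
\frac{\hat\eta(t/T)}{2\pi it}\,e^{-itE/\hbar}dt,
\]
with bounded convergence. The constant does not contribute to $F(K)-F^{\rm W}$,
and the last term of \eqref{eq:fourier} is $O_\prec(\hbar^{-1})$ uniformly in
$\eps$. It remains to sum the contributions $I_\tau$ of $\tau\le|t|\le2\tau$,
$\tau=T/2,T/4,\dots$, to the first term.

Put $A=|q(m)|+\hbar^2+s^2/\tau^2$. On this range of $t$, \eqref{eq:SS0} gives
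\begin{equation}\label{eq:SS1}
|\partial_t^j(S-S_0)|\le C(\kappa G\tau)^2\,\tau^{1-j}A,\qquad\kappa G\tau\le c .
\end{equation}
We claim that, for $S_\theta=S_0+\theta(S-S_0)$, $0\le\theta\le1$, and every
subinterval $J$ of the range,
\begin{equation}\label{eq:vdC}
\Big|\int_Je^{iS_\theta/\hbar}dt\Big|\le C(\hbar\tau/A)^{1/2}.
\end{equation}
If $s^2/\tau^2\ge A/4$, then $|\partial_t^2S_\theta|\ge cA/\tau$, and van der
Corput's lemma applies. If $s^2/\tau^2<A/4$ and $|q(m)|\ge\hbar^2$, then
$|\partial_tS_\theta|\ge cA$ and $|\partial_t^2S_\theta|\le CA/\tau$. In this case
an integration by parts bounds the integral by $C\min\{\tau,\hbar/A\}$. In the
remaining case $A\le3\hbar^2$, and the trivial bound $\tau$ suffices.

We use \eqref{eq:vdC} either for $\theta=0,1$ separately, or after writing
$e^{iS/\hbar}-e^{iS_0/\hbar}=i\hbar^{-1}(S-S_0)\int_0^1e^{iS_\theta/\hbar}d\theta$.
The variation of the amplitude is controlled by \eqref{eq:SS1}, and we get
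\[
|I_\tau|\le\frac C{\hbar\tau^2}\Big(\frac{\hbar\tau}A\Big)^{1/2}
\min\Big\{1,\frac{\kappa^2G^2\tau^3A}\hbar\Big\}
\le\min\Big\{\frac{C\kappa G}\hbar,\ h^{-C}\tau^{1/2}\Big\}.
\]
Thus the sum converges locally uniformly and is $O_\prec(G/\hbar)$.

(iii) Let $j$ be the continuous piecewise linear function that equals $[E]_-$
for $E\ge-\kappa$, vanishes for $E\le-2\kappa$, and is linear in between. Let
$F=j*\eta^\delta$ with $\delta=\hbar/T_0$. As $\eta$ is even, $|F-j|$ is bounded
by three terms $C\delta(1+|E-E_0|/\delta)^{-2}$. By (i), replacing $j$ by $F$
changes the kernels by $O_\prec(1)$. Also
$|\hat F(t)|\prec\min\{\hbar^{-1},\hbar t^{-2}\}$, so that
$\hbar^{-1}\int|t\hat F|\prec1$. By \eqref{eq:fourier} it is therefore enough to
prove
\begin{equation}\label{eq:moser}
\int\phi\,\big(e^{-it(q+b_t)/\hbar}-e^{-itq/\hbar}\big)
\prec t^2(\|\phi\|_1+\|\nabla\phi\|_1).
\end{equation}
Put $q_\theta=q+\theta b_t$ and
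$\mathbf v_\theta=b_t\nabla q_\theta/|\nabla q_\theta|^2$, with
$\mathbf v_\theta=0$ where $\nabla q=0$. By \eqref{eq:bt},
$|\nabla q_\theta|\ge\frac12|\nabla q|$, and $\mathbf v_\theta$ is Lipschitz with
$|\mathbf v_\theta|+|\nabla\mathbf v_\theta|\le C\kappa t^2$. Since
$\partial_\theta e^{-itq_\theta/\hbar}=\mathbf v_\theta\cdot\nabla e^{-itq_\theta/\hbar}$,
an integration by parts in $x$ gives \eqref{eq:moser}.
\end{proof}

\begin{lemma}[Semiclassics in the exterior region]\label{le:ext}
Let $U$ be admissible, $V=|x|^{-1}-U$, $k=h^{-1}V_+^{1/2}$ and $H=H_U$. Let $P$ be
a projection with $1(H<0)\le P\le1(H\le0)$.
\begin{itemize}
\item[$(i)$] $e^{-|H|/E}(x,x)\prec h^{-2}(E+\omega(x))$ for $E>0$ and $|x|\le2R$.
\item[$(ii)$] There is a function $Y\ge0$ on $h^2\le|x|\le2R$, with
$Y\prec Z/|x|$ and $\int_{r\le|x|\le2r}Y^2\prec Z/r$, such that
\[
P(x,y)-\Pi_{k(m)}(x-y)\prec Y(m)\qquad\text{if }h^2\le|m|\le2R,\ |x-y|<|m|/4 .
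\]
\item[$(iii)$] If $r=|x_0|\in[h^2,2R]$, $\phi\in C_c^1(B(x_0,r/8))$ and
$|\phi|+r|\nabla\phi|\le C$, then
\[
\int\phi(x)\big([H]_-(x,x)+(8\pi h^2)^{-1}V_+^2(x)\big)dx\prec r^{-1}.
\]
\item[$(iv)$] $\rho_P\le Ch^{-4}$ everywhere, and $\rho_P\le Ch^{-4}e^{-|x|/2}$
for $|x|\ge R$.
\end{itemize}
\end{lemma}

\begin{proof}
1. The bound $\rho_P\le Ch^{-4}$ follows from \eqref{eq:heat}, and so does (i)
when $E\ge h^{-2}$ or $|x|\le h^2$. For $|x|\ge R/2$ we have $-V\ge h^2/2$, so the
eigenvalue equations give $\Delta\rho_P\ge\rho_P$. Comparison with the
supersolution $e^{-|x|}$ proves (iv).

2. Let $r=|x_0|\in[h^2,2R]$. A dilation by $r$ turns $rH$ into
$K_1=-\hbar^2\Delta+q_1$, with $\hbar=hr^{-1/2}$ and $q_1(x)=-rV(rx)$. Let
$\bar x=x_0/r$ and $q=\chi q_1+(1-\chi)q_1(\bar x)$, where $0\le\chi\le1$ equals
$1$ on $B(\bar x,\frac12)$ and is supported in $B(\bar x,\frac34)$. Then
Lemma~\ref{le:model} applies to $K_2=-\hbar^2\Delta+q$, and Lemma~\ref{le:loc}
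applies to the pair $K_1,K_2$.

The function $f_\delta(E-\delta)-f_\delta(E+\delta)$ is comparable to
$e^{-|E|/\delta}$. Hence
\begin{equation}\label{eq:window}
e^{-|K_j|/\delta}(x,x)\prec\hbar^{-2}\delta\qquad\text{for }x\in B(\bar x,\tfrac18),
\quad\Lambda^3\hbar\le\delta\le h^{-C}.
\end{equation}
This is (i) after undoing the dilation. Now take $\delta=\Lambda^3\hbar$, and note
that
\begin{equation}\label{eq:fermi}
|f_\delta(E)-1_{E<0}|\le e^{-|E|/\delta},\qquad
|Ef_\delta(E)-[E]_-|\le C\delta e^{-|E|/2\delta}.
\end{equation}
By \eqref{eq:window} and Lemma~\ref{le:loc}, parts (ii) and (iii) of
Lemma~\ref{le:model} pass from $K_2$ to $K_1$ on $B(\bar x,\frac18)$. Zero modes
are covered by \eqref{eq:window}. This proves (iii), and the kernel estimate in
(ii) with
\[
Y=h^{-1}|x|^{-3/2}+h^{-1}|\nabla V|\,(|V|+h^2|x|^{-2})^{-1/2}\prec Z/|x| .
\]
The $L^2$ bound on $Y$ follows by scaling from
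\[
\int\frac{\chi|\nabla q|^2}{|q|+\hbar^2}
=-\int\operatorname{sgn}(q)\ln(1+\hbar^{-2}|q|)\operatorname{div}(\chi\nabla q)\prec1 .
\qedhere
\]
\end{proof}

\subsection{Hydrogen Comparison in the Interior Region}

We first show that $\cS(U)$ is determined by $U$ near the nucleus.

\begin{lemma}[Reduction to the interior]\label{le:inner}
If two admissible potentials $U,U'$ agree on $|x|\le a$, where
$1\le a^{-1}\prec1$, then $\cS(U)-\cS(U')\prec1$.
\end{lemma}

\begin{proof}
Write $\Tr[H]_-=\int[H]_-(x,x)\,dx$. Let $\phi_0$ be a cutoff equal to $1$ on
$|x|\le a/8$ and supported in $|x|<a/4$. On $|x|\le R$ we split $1-\phi_0$ into
functions as in Lemma~\ref{le:ext}(iii), boundedly many for each dyadic radius.
By parts (iii) and (iv) of that lemma, $1-\phi_0$ contributes $O_\prec(a^{-1})$
to $\cS(U)-\cS(U')$.

On the support of $\phi_0$ the Weyl terms cancel. Let
$\delta=\Lambda^3h(2a)^{-3/2}\prec h$. By \eqref{eq:fermi} and
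Lemma~\ref{le:ext}(i), replacing $[E]_-$ by $Ef_\delta(E)$ costs
$O_\prec(\delta h^{-2}\int\phi_0(\delta+\omega))=O_\prec(1)$. Lemma~\ref{le:loc}
with $x_0=0$, applied after a dilation by $2a$, concludes the proof.
\end{proof}

Next we compute $\cS$ for dilation analytic perturbations of hydrogen.

\begin{lemma}[Hydrogen comparison]\label{le:dil}
There is an absolute constant $c_1>0$ with the following property. Let $W$ be
holomorphic in $|\arg r|<\pi/4$ and nonnegative on $(0,\infty)$, with
\begin{equation}\label{eq:W}
|W(r)|\le c_1|r|^{-1},\qquad|W(r)|\le C(1+|\ln|r||)(1+|r|)^{-3}.
\end{equation}
Then $h^2+W(|x|)$ is admissible and $|\cS(h^2+W)-\cS(h^2)|\le C\Lambda^2$.
\end{lemma}

\begin{proof}
1. Admissibility follows from Cauchy's estimates. For $0\le\tau\le1$ let
$V(r)=r^{-1}-\tau W(r)$, and define measures on the energy axis by
\[
\nu(I)=\int W\,1_I(-h^2\Delta-V)(x,x)\,dx,\qquad
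\nu_0(dE)=\frac{dE}{4\pi h^2}\int_{V>-E}W\,dx .
\]
By \eqref{eq:heat}, $\nu((-\infty,E])$ grows at most linearly in $E$. The
Feynman-Hellmann formula gives
\begin{equation}\label{eq:FH}
\cS(h^2+W)-\cS(h^2)=\int_0^1(\nu-\nu_0)\big((-\infty,-h^2)\big)\,d\tau .
\end{equation}
For nonreal $z$, let $\cR(z,x)$ be the value at $(x,x)$ of the kernel of
\[
(-h^2\Delta-V-z)^{-1}-(-h^2\Delta-V(|x|)-z)^{-1}.
\]
In the second term the potential is frozen at $x$. The logarithmic singularities
of the two kernels cancel. The function $J(z)=\int W\cR(z,x)\,dx$ satisfies
$J(\bar z)=\overline{J(z)}$ and
\begin{equation}\label{eq:stiel}
J(z)-J(z')=\int\Big(\frac1{E-z}-\frac1{E-z'}\Big)(\nu-\nu_0)(dE).
\end{equation}
In Steps 2 and 3 we show that
\begin{equation}\label{eq:J}
\sup_{\xi>0}|J(i\xi)|\le C,\qquad\int_0^\infty|J(i\xi)|\,d\xi\le C\Lambda^2 .
\end{equation}

2. Fix $\xi>0$. For $\theta$ in the strip $0\le\im\theta\le\pi/8$, put
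$V_\theta(y)=V(e^\theta|y|)$ and
\[
A_\theta=-e^{-2\theta}h^2\Delta-V_\theta-i\xi:\ H^1\to H^{-1}.
\]
As $W$ is real on the real axis, Cauchy's estimates give
$|\im(e^{3i\vartheta/2}W(e^{i\vartheta}r))|\le Cc_1\vartheta/r$. So for small $c_1$
and $0\le\vartheta\le\pi/8$,
\begin{equation}\label{eq:coercive}
\re\big(ie^{3i\vartheta/2}A_{i\vartheta}\big)\ge
\tfrac12\sin(\vartheta/2)\big(-h^2\Delta+|y|^{-1}\big)+\xi\cos(3\vartheta/2).
\end{equation}
Real translations of $\theta$ act by unitary dilations, and $A_0$ is invertible by
self-adjointness. Hence $A_\theta^{-1}$ exists and is holomorphic near the closed
strip. The same holds with $V_\theta$ frozen at $x$, or replaced by $0$.

Define $\cR_\theta(x)$ like $\cR(i\xi,x)$, using $A_\theta$. Let $u$ be the Green
function of the frozen operator with pole at $x$, and let
$v=V_\theta-V_\theta(x)$. Two applications of the resolvent identity give
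\begin{equation}\label{eq:born}
\cR_\theta(x)=\int vu^2\,dy+\int vu\,A_\theta^{-1}(vu)\,dy .
\end{equation}
Note that $vu\in L^{3/2}\subset H^{-1}$.

The same expansion around the operator with potential $0$ shows that the inverse
of that operator differs from $A_\theta^{-1}$ by a kernel that is bounded on the
diagonal. At $(x,x)$ it differs from the frozen inverse by a constant times
$\ln(1+V_\theta(x)/i\xi)$. So for fixed $h$ and $\xi$ we have
$\cR_\theta(x)=O(1+|\ln|x||)$, locally uniformly in $\theta$. Therefore
$\int W(e^\theta|x|)\cR_\theta(x)\,dx$ is continuous on the strip and holomorphic
inside. For real $\theta$ it equals $J(i\xi)$, because
$\cR_\theta(x)=e^{2\theta}\cR(i\xi,e^\theta x)$. By the reflection principle it
equals $J(i\xi)$ on the whole strip.

3. Take $\theta=i\pi/8$, and write $r=|x|$ and $\ell=h(r^{-1}+\xi)^{-1/2}$. Then
\[
u(y)=e^{2\theta}(2\pi h^2)^{-1}K_0(\kappa|y-x|),\qquad
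h^2\kappa^2=-e^{2\theta}(V_\theta(x)+i\xi),
\]
where $K_0$ is the modified Bessel function. The argument of $\kappa^2$ stays
away from $\pm\pi$, so $c/\ell\le\re\kappa\le|\kappa|\le C/\ell$. From
$|V'|\le C|r|^{-2}$ and $|V''|\le C|r|^{-3}$ we obtain, for all $y$,
\[
|v(y)|\le\frac{C|x-y|}{r|y|},\qquad
|v(y)-\nabla v(x)\cdot(y-x)|\le\frac{C|x-y|^2}{r^2|y|}.
\]
The linear part of $v$ drops out of the first term of \eqref{eq:born} by
symmetry. By \eqref{eq:coercive}, the second term is at most
$C\int|y||vu|^2dy$ in absolute value. Since $K_0$ decays exponentially,
\[
|\cR_\theta(x)|\le C\int\frac{|x-y|^2|u(y)|^2}{r^2|y|}\,dy
\le\frac{C\ell^4}{h^4r^2(r+\ell)}=\frac C{(1+\xi r)^2(r+\ell)} .
\]
The right side is at most $C/r$, and its integral over $\xi>0$ is at most
$C\min\{r^{-2},h^{-1}r^{-3/2}\}$. With \eqref{eq:W} this proves \eqref{eq:J}.

4. We have $\im J(i\xi)=\int\xi(E^2+\xi^2)^{-1}(\nu-\nu_0)(dE)$ and
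$\nu_0\le Ch^{-2}dE$. So the first bound in \eqref{eq:J} gives
\begin{equation}\label{eq:nu}
(\nu+\nu_0)([-\xi,\xi])\le Ch^{-2}\xi\qquad(\xi>0).
\end{equation}
Let $\varphi(z)=(1-z/M)^{-3}$ with $M>0$. By residues, $\int_\R\varphi(i\xi)d\xi=0$
and
\[
\varphi(E)1_{E<0}=-\frac1{2\pi}\int_\R\frac{\varphi(i\xi)}{E-i\xi}\,d\xi
\qquad(E\ne0).
\]
We integrate \eqref{eq:stiel}, with $z=i\xi$ and $z'=i$, against $\varphi(i\xi)$.
Near $E=0$, Fubini's theorem is justified by \eqref{eq:nu}. This gives
$|\int_{E<0}\varphi\,d(\nu-\nu_0)|\le C\Lambda^2$. Let $M\to\infty$, and remove
the interval $[-h^2,0)$ by \eqref{eq:nu}. The integrand in \eqref{eq:FH} is then
seen to be $O(\Lambda^2)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:trace}]
By Lemma~\ref{le:ref}, $U_\lambda=h^2+U_*+g$, where $g\ge0$ extends
holomorphically to $|r|\le c_0/8$ with $|g|\le C$. Let $b\le c_0/8$ be a small
constant, $n=\lceil20\Lambda\rceil$, $a=b/n$, and
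\[
\chi(r)=1-\Big(\frac r{r+a}\Big)^n,\qquad
W(r)=\chi(r)^3\big[U_*(r)+g(r\chi(r))\big].
\]
In the sector $|\arg r|<\pi/4$ we have $|\chi|\le\min\{2,b/|r|\}$ and
$|U_*(r)|\le C(1+[\ln(1/|r|)]_+)$. So $W$ is well defined,
$|rW|\le Cb\ln(1/b)$, and \eqref{eq:W} holds if $b$ is small enough.

For $0<r\le a$ we have $0\le1-\chi\le2^{1-n}r/a$, and hence
$|h^2+W-U_\lambda|\le h^{10}$. Using a cutoff, we obtain an admissible $U'$ that
equals $h^2+W$ on $|x|\le a/2$, equals $U_\lambda$ on $|x|\ge a$, and satisfies
$|U'-U_\lambda|\le h^{10}$. There are only $O(h^{-4})$ negative eigenvalues, so
$\cS(U_\lambda)=\cS(U')+O(1)$. Lemmas \ref{le:inner} and \ref{le:dil} give
$\cS(U')=\cS(h^2)+O_\prec(1)$. Finally,
$\int([|x|^{-1}-\mu]_+^2-[|x|^{-1}-1]_+^2)=-2\pi\ln\mu$, so Lemma~\ref{le:hyd}
yields $\cS(h^2)=(4h^2)^{-1}[\ln(2h^2)+\cH]+O(h^2)$.
\end{proof}

\subsection{The Fermi Projection}

\begin{proof}[End of the proof of Theorem~\ref{thm:semi}]
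1. The bound \eqref{eq:dos} follows from Lemma~\ref{le:ext}(i). Let
$\sigma_h=k^2/4\pi$, with $k$ as in that lemma. By \eqref{eq:ref} and
$\rho_\lambda\le\rho_*$, we have $0\le\sigma-\sigma_h\le\min\{C,Z\rho_*\}$.
Splitting the integrals at $|x|=Z^{1/3}$, we find
\[
\|\sigma-\sigma_h\|_{4/3}^2+\int(\sigma^{3/2}-\sigma_h^{3/2})\le CZ .
\]
So we may replace $\sigma$ by $\sigma_h$ in \eqref{eq:dens} and \eqref{eq:exch}.

2. By Lemma~\ref{le:ext}, $\rho_P-\sigma_h\prec Y$ on $h^2\le|x|\le2R$. In
particular $\rho_P\prec\min\{Z/|x|,Z^2\}$ for $|x|\le2R$. On each of the
$O(\Lambda)$ dyadic annuli $r\le|x|\le2r$, H\"older's inequality gives
\begin{equation}\label{eq:Y}
\int Y\prec(Zr)^{1/2},\qquad\int Y^{4/3}\prec Z^{2/3},\qquad
\int(kY+|x|Y^2)\prec Z .
\end{equation}
On $|x|\le h^2$ we have $\rho_P+\sigma_h\le CZ/|x|$. On $|x|\ge R=8Z$, $\sigma_h$
vanishes and $\rho_P$ is exponentially small. These bounds prove
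\eqref{eq:dens}.

3. From $\int_0^\infty J_1(s)^2s^{-2}ds=4/(3\pi)$ we get
\[
\frac12\int\frac{|\Pi_k(v)|^2}{|v|}\,dv=\frac{k^3}{3\pi^2}=\cD\sigma_h^{3/2}.
\]
Thus the kernel $\Pi(x,y)=\Pi_{k(m)}(x-y)$ has
$X(\Pi)=\cD\int\sigma_h^{3/2}$. Also $\int|\Pi_k(v)||v|^{-1}dv\le Ck$ and
$\int|\Pi_k(v)|^2dv=\sigma_h$.

In the region covered by Lemma~\ref{le:ext}(ii), the contributions to $X(P)$ and
$X(\Pi)$ differ by $O_\prec(\int(kY+|x|Y^2))$, which is $O_\prec(Z)$ by
\eqref{eq:Y}. In the other regions both contributions are small. The set
$|m|\le h^2$ contributes $C\int_{|m|\le h^2}k^3\le CZ$ to $X(\Pi)$. Where
$|x-y|\ge|m|/4$ we have $|x-y|\ge|x|/5$. This set contributes at most
$C\int\rho_P/|x|\prec Z$ to $X(P)$, and its part with $|m|\ge h^2$ contributes at
most $C\int_{|m|\ge h^2}\sigma_h/|m|\prec Z$ to $X(\Pi)$. There remains the part
of $X(P)$ where $|x-y|<|m|/4$ and $|m|\notin[h^2,2R]$. It is $O(Z)$ by
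$|P(x,y)|^2\le\rho_P(x)\rho_P(y)$ and Lemma~\ref{le:ext}(iv).
\end{proof}

\section{Correlation Estimate}\label{sec:corr}

In this section $\lambda_0\le N/Z\le\lambda_0^{-1}$, $\lambda=\min\{N/Z,1\}$,
$H=H_{U_\lambda}$, $\sigma=Z\rho_\lambda$, $P=1(H<0)$ and $Q=1-P$. We fix a
normalized $N$-particle state $\Psi$ with $(\Psi,H_{N,Z}\Psi)\le0$ and write
$\langle\cdot\rangle$ for expectations in it.

\begin{theorem}[Correlation estimate]\label{thm:corr}
We have
\[
\langle H_{N,Z}\rangle\ge Z\Tr[H]_--Z\mu_\lambda N-D(\sigma)-X(P)
+\frac12\int_{t\ge1}\Big(\int_B(\rho_\Psi-\sigma)\Big)^2dB-C\Lambda^CZ .
\]
\end{theorem}

The sum of the lowest $N$ eigenvalues of $-\frac12\Delta-2Z|x|^{-1}$ is at least
$-CZ^2\ln Z$. So the assumption on $\Psi$ gives the a priori bound
\begin{equation}\label{eq:apriori}
\int\rho_\Psi(x)|x|^{-1}dx\prec Z .
\end{equation}
With the one-body density matrix $\gamma$ of $\Psi$, define the excitation energy
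\[
\cK=Z\Tr[H(\gamma-P)]=Z\Tr\big[|H|\,(Q\gamma Q+P(1-\gamma)P)\big]\ge0 .
\]

\subsection{Particles and Holes}

We work in the fermionic Fock space and denote second quantization by $\dG$. Let
$u_x=a(Q\delta_x)$ and $v_x=a^*(P\delta_x)$. These operators annihilate a
particle and a hole at $x$, respectively. The $u$'s anticommute with the $v$'s
and with their adjoints. The operator $v_x$ is bounded, and $u_x\Psi$ is defined
for almost every $x$. Put $\Omega=Z\omega1_{|x|\le2R}$. Then
\begin{equation}\label{eq:Omega}
\|\Omega\|_{4/3}^2+\int|x|\Omega^2\prec Z .
\end{equation}

\begin{lemma}[Local excitations]\label{le:exc}
There is $F\ge0$ with $\|F\|_2^2\le\cK$ such that $\Xi=\Omega+F$ satisfies
\[
\|u_x\Psi\|^2\prec\Xi(x),\qquad\|v_yu_x\Psi\|^2\prec\Xi(x)\Xi(y)
\]
for almost all $|x|,|y|\le2R$.
\end{lemma}

\begin{proof}
For $n\in\mathbb Z$ let $\pi_n=1(2^n<Z|H|\le2^{n+1})$, and put
\[
F(x)^2=\sum_n2^n\big(\|a(Q\pi_n\delta_x)\Psi\|^2+\|a^*(P\pi_n\delta_x)\Psi\|^2\big).
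\]
Then $\int F^2\le\cK$. Let $E_x$ be the power of $2$ in $[\Xi(x),2\Xi(x))$. Write
$u_x=\sum_{j\ge0}u_x^j$, where $u_x^0$ is the part with $Z|H|\le E_x$ and $u_x^j$,
$j\ge1$, is the part with $2^{j-1}E_x<Z|H|\le2^jE_x$. We have
\[
\|u_x^j\|^2\prec2^j\Xi(x),\qquad\|u_x^j\Psi\|^2\prec2^{-j}\Xi(x).
\]
The first bound follows from $\|a(f)\|=\|f\|_2$ and \eqref{eq:dos}. The second
follows from the first if $j=0$, and from the definition of $F$ if $j\ge1$.
Summing over $j$ gives the estimate of $u_x\Psi$.

Decompose $v_y=\sum_kv_y^k$ in the same way. Since $u_x^j$ and $v_y^k$
anticommute, either of them may be applied to $\Psi$ first. Hence
\[
\|v_y^ku_x^j\Psi\|\prec2^{-|j-k|/2}\,\Xi(x)^{1/2}\Xi(y)^{1/2}.
\]
Only $O(\Lambda)$ values of $k$ occur, because $H\ge-h^{-2}$ and
$\Xi(y)\ge h^C$. Summing over $j$ and $k$ completes the proof.
\end{proof}

For a bounded real function $f$ let $b(f)=\dG(PfQ)=\int f(x)v_xu_x\,dx$. Then
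\begin{equation}\label{eq:bb}
[b(f),b(f)^*]=\dG(PfQfP-QfPfQ)\le\int f^2\rho_P .
\end{equation}

\subsection{A Single Disc}

Fix a disc $B$ and write $f=1_B$, $\Sigma=fPf$, $b=b(f)$ and
\begin{gather*}
n_B=\dG(f),\qquad m_B=\int_B\sigma,\qquad e_B=\int_B(\rho_P-\sigma),\\
n_+=\dG(QfQ)=\int_Bu_x^*u_x\,dx,\qquad
n_-=\int_B\rho_P-\dG(PfP)=\int_Bv_x^*v_x\,dx .
\end{gather*}

\begin{lemma}[Charge fluctuations]\label{le:disc}
For $0<\eps\le1$,
\begin{align*}
(n_B-m_B)^2-n_B\ge{}&-\Tr(P\Sigma)-\eps n_+-2n_+n_--4\eps^{-1}b^*b\\
&-2|e_B|n_+-2\dG(Q\Sigma Q+P\Sigma Q+Q\Sigma P)+b^2+(b^*)^2 .
\end{align*}
\end{lemma}

\begin{proof}
We have $n_B-m_B=d+b+b^*$ with $d=n_+-n_-+e_B$. Therefore
\[
(n_B-m_B)^2=d^2+2(db+b^*d)+2b^*b+b^2+(b^*)^2+[b,b^*]+[b,d]+[d,b^*].
\]
Using $f^2=f$ we compute $[b,b^*]=\dG(PfP-P\Sigma P-Q\Sigma Q)$ and
$[b,d]=\dG(PfQ-2P\Sigma Q)$. So the three commutators add up to
\[
n_B-n_+-\dG(P\Sigma P+Q\Sigma Q+2P\Sigma Q+2Q\Sigma P),
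\]
and here $\dG(P\Sigma P)\le\Tr(P\Sigma)$. Next,
\[
d^2+2(db+b^*d)+2b^*b\ge(1-\eps)d^2-4\eps^{-1}b^*b .
\]
The operators $n_\pm$ are nonnegative and commute, so
$d^2\ge n_+^2-2n_+n_--2|e_B|n_+$. Finally, $QfQ\ge0$ implies
$n_+^2\ge\dG((QfQ)^2)=n_+-\dG(Q\Sigma Q)$. Collecting the terms proves the
lemma.
\end{proof}

\subsection{Summation over Discs}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
1. Let $\ell_0\in(0,1]$, to be chosen at the end. The constants below do not
depend on it. Put $\ell(z)=\min\{\ell_0,|z|/4\}$ and $t_0=Z^{-2}$. We call the
disc $B(z,t)$
\[
\text{\emph{large} if }t\ge\max\{t_0,\ell(z)\},\qquad
\text{\emph{small} if }t_0\le t<\ell(z)\text{ and }|z|\le R .
\]
By \eqref{eq:FL}, the electron repulsion is $\frac12\int(n_B^2-n_B)\,dB$. The
integrand is nonnegative, so we may discard the discs that are neither large nor
small. For the others we write
\[
\tfrac12(n_B^2-n_B)=m_Bn_B-\tfrac12m_B^2+\tfrac12\big[(n_B-m_B)^2-n_B\big].
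\]
The integral of $\frac12m_B^2$ is at most $D(\sigma)$. Over all discs,
$m_B\langle n_B\rangle$ integrates to $\int\rho_\Psi(\sigma*|x|^{-1})$. Of this,
the discs with $t<t_0$ account for at most $CZt_0\int\rho_\Psi/|x|\prec1$, since
$\sigma\le Z/|x|$. The other discarded discs account for at most
$CNZR^{-3}\le C$, since $\sigma\le Z\rho_*$. By \eqref{eq:ref},
\[
-\tfrac12\Delta-Z|x|^{-1}+\sigma*|x|^{-1}\ge ZH-Z\mu_\lambda-C .
\]
We conclude that
\begin{equation}\label{eq:start}
\langle H_{N,Z}\rangle\ge Z\Tr[H]_-+\cK-Z\mu_\lambda N-D(\sigma)
+\frac12\int_{\rm large\,\cup\,small}\langle(n_B-m_B)^2-n_B\rangle\,dB-CZ .
\end{equation}

2. A large disc containing $x$ has $t\ge\min\{\ell_0,|x|/5\}$. By
\eqref{eq:apriori},
\[
\int_{\rm large}\langle n_B\rangle\,dB\le C\int\rho_\Psi(\ell_0^{-1}+|x|^{-1})
\prec Z/\ell_0 .
\]
All discs with $t\ge1$ are large, and
$\langle(n_B-m_B)^2\rangle\ge(\int_B(\rho_\Psi-\sigma))^2$. This produces the
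positive term in the theorem.

3. On a small disc we apply Lemma~\ref{le:disc} with $\eps=t/\ell(z)$. Its points
$x$ satisfy $|x|\le2R$, and $\ell(x)$ is comparable to $\ell(z)$. Define
\[
w(x,y)=\int_{\rm small}1_B(x)1_B(y)\,dB,\qquad
\tilde w(x,y)=\int_{\rm small}\eps^{-1}1_B(x)1_B(y)\,dB\ \ge w(x,y).
\]
Then $w\le|x-y|^{-1}$, and so
$\frac12\int_{\rm small}\Tr(P\Sigma)\,dB=\frac12\iint w|P|^2\le X(P)$. Also
$w(x,y)\le\bar w(x-y)$, where $\bar w=C(|x|+t_0)^{-1}1_{|x|\le2}$ has
$\|\bar w\|_{4/3}+\|\bar w\|_2\prec1$. Since $\int_{t_0}^1dt/t\prec1$,
\begin{equation}\label{eq:rows}
\int_{\rm small}\eps1_B(x)\,dB\prec\frac1{\ell(x)},\qquad
\int\tilde w(x,y)\,dy\prec\ell(x).
\end{equation}

We now bound the integrals over small discs of the other terms in
Lemma~\ref{le:disc}. From $\|u_x\Psi\|^2\le2\rho_\Psi(x)+2\rho_P(x)$,
\eqref{eq:rows}, \eqref{eq:apriori} and \eqref{eq:dens},
\[
\int\eps\langle n_+\rangle\,dB\prec Z/\ell_0 .
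\]
We have $\langle n_+n_-\rangle=\int_B\int_B\|v_yu_x\Psi\|^2$ and
$\|b\Psi\|\le\int_B\|v_xu_x\Psi\|$. Hence Lemma~\ref{le:exc}, \eqref{eq:rows} and
\eqref{eq:Omega} give
\begin{equation}\label{eq:quad}
\int\langle n_+n_-+\eps^{-1}b^*b\rangle\,dB\prec\iint\tilde w(x,y)\Xi(x)\Xi(y)
\prec\int\ell\,\Xi^2\prec Z+\ell_0\cK .
\end{equation}

4. For the terms in the second line of Lemma~\ref{le:disc}, put
\[
\Upsilon=\bar w*|\rho_P-\sigma|+\rho_P^{1/2}+(\bar w^2*\rho_P)^{1/2}.
\]
By \eqref{eq:dens} and Young's inequality,
$\|\Upsilon\|_2+\|\Upsilon\|_4\prec Z^{1/2}$. Therefore
\[
\int\Upsilon\Xi\le\|\Upsilon\|_4\|\Omega\|_{4/3}+\|\Upsilon\|_2\|F\|_2
\prec Z+(Z\cK)^{1/2}.
\]
Lemma~\ref{le:exc} directly gives
$\int|e_B|\langle n_+\rangle\,dB\prec\int\Upsilon\Xi$. The operator
$\int\Sigma\,dB$ has kernel $w(x,y)P(x,y)$, and
$\int w|P|\,dy\le\|\bar w\|_2\,\rho_P(x)^{1/2}$. Both $\langle u_x^*u_y\rangle$ and
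$\langle v_xu_y\rangle$ are $O_\prec(\Xi(x)+\Xi(y))$, so
\[
\int\langle\dG(Q\Sigma Q+P\Sigma Q+Q\Sigma P)\rangle\,dB\prec\int\Upsilon\Xi .
\]
Finally, with $w_y=w(\cdot,y)$,
\[
\int\langle b^2\rangle\,dB=\int\big(b(w_y)^*\Psi,\,v_yu_y\Psi\big)\,dy .
\]
By \eqref{eq:bb},
$\|b(w_y)^*\Psi\|\le\|b(w_y)\Psi\|+\Upsilon(y)\prec\int w_y\Xi+\Upsilon(y)$. So
this term is $O_\prec(\iint w\,\Xi\,\Xi+\int\Upsilon\Xi)$, and the double integral
was estimated in \eqref{eq:quad}.

5. Since $(Z\cK)^{1/2}\le Z/\ell_0+\ell_0\cK$, the errors in Steps 2--4 add up to
at most $L(Z/\ell_0+\ell_0\cK)$, where $1\le L\le C\Lambda^C$ is independent of
$\ell_0$. We choose $\ell_0=1/L$. The second error is then absorbed by the term
$\cK$ in \eqref{eq:start}, and the first is $L^2Z$.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

\subsection{Ground State Energy}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
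The formulas for $\lambda\ge1$ follow from Lemma~\ref{le:TF}. By
Theorem~\ref{thm:TF} we may replace $\lambda$ by $\min\{N/Z,1\}$. For
$\lambda'\in[\lambda_1,1]$ put
\[
\mathcal F(\lambda')=-\tfrac12Z^2\ln Z+\big(E^{\TF}(\lambda')+\tfrac12\cH\big)Z^2
-\cD Z^{3/2}\int\rho_{\lambda'}^{3/2}.
\]
Let $H,\sigma,P$ be as in Theorem~\ref{thm:semi} for the parameter $\lambda'$. By
\eqref{eq:ref}, replacing $|x|^{-1}-U_{\lambda'}$ by $V_{\lambda'}$ changes the
integral term of $\cS$ by at most $C\int[V_{\lambda'}]_+\le C$. So
\eqref{eq:trace}, \eqref{eq:exch} and \eqref{eq:dual} yield
\begin{equation}\label{eq:main}
Z\Tr[H]_--D(\sigma)-X(P)=\mathcal F(\lambda')+Z^2\mu_{\lambda'}\lambda'+O_\prec(Z).
\end{equation}

1. \emph{Lower bound.} Since $E(N,Z)<0$, it suffices to consider states of
nonpositive energy. We have $\mu_\lambda\lambda Z=\mu_\lambda N$. Thus
Theorem~\ref{thm:corr} and \eqref{eq:main} with $\lambda'=\lambda$ give
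$E(N,Z)\ge\mathcal F(\lambda)-C\Lambda^CZ$.

2. \emph{Choice of a trial state.} We adjust the particle number by varying
$\lambda'$. Let $e(\lambda')$ be the $N$th min-max value of $H_{U_{\lambda'}}$. It
is continuous by Lemma~\ref{le:TF}. Since $U_{\lambda_1}\ge\mu_{\lambda_1}$,
comparison with hydrogen shows that $H_{U_{\lambda_1}}$ has at most
$Z/\mu_{\lambda_1}+\frac12$ nonpositive eigenvalues. This number is less than $N$
by \eqref{eq:lambda1}, so $e(\lambda_1)>0$.

If $e(1)<0$, we choose $\lambda'$ with $e(\lambda')=0$. There is then a projection
$P$ of rank $N$ as in Theorem~\ref{thm:semi}. If $e(1)\ge0$, we take $\lambda'=1$
and $P=1(H<0)$. In both cases $\Tr P\le N$ and
$\mu_{\lambda'}\Tr P=\mu_{\lambda'}N$.

3. \emph{Upper bound.} The energy $E(N,Z)$ is nonincreasing in $N$, since
electrons can be sent to infinity. So it is at most the energy of the Slater
determinant of $P$, which equals
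\[
Z\Tr[(-h^2\Delta-V_{\lambda'})P]-Z\mu_{\lambda'}N-D(\sigma)+D(\rho_P-\sigma)-X(P).
\]
The first term is at most $Z\Tr[H]_-$ by \eqref{eq:ref}, and
$D(\rho_P-\sigma)\prec Z$ by \eqref{eq:dens}. With \eqref{eq:main} and
$N\ge\lambda Z$ we obtain
\[
E(N,Z)\le\mathcal F(\lambda')+Z^2\mu_{\lambda'}(\lambda'-\lambda)+C\Lambda^CZ .
\]
Let $s=\|\rho_\lambda-\rho_{\lambda'}\|_2$. By the Cauchy-Schwarz inequality,
$\int|\rho_\lambda^{3/2}-\rho_{\lambda'}^{3/2}|\le Cs$. Hence \eqref{eq:convex}
gives
\[
\mathcal F(\lambda')+Z^2\mu_{\lambda'}(\lambda'-\lambda)
\le\mathcal F(\lambda)-\pi Z^2s^2+CZ^{3/2}s\le\mathcal F(\lambda)+CZ .\qedhere
\]
\end{proof}

\subsection{Size of Neutral Atoms}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
For a ground state with $N=Z$, Theorem~\ref{thm:corr}, \eqref{eq:main} and the
upper bound just proved imply
\[
\int_{t\ge1}\Big(\int_B(\rho_\Psi-Z\rho_*)\Big)^2dB\prec Z .
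\]
Let $r\ge1$. The discs with $r\le t\le2r$ and $3r\le|z|\le4r$ form a set of
measure $c/r$. So one of them satisfies
$\int_B(\rho_\Psi-Z\rho_*)\prec(Zr)^{1/2}$. This disc lies in $|x|\ge r$, and
$Z\int_B\rho_*\ge cZ/r$. If $r\le Z^{1/3}(\ln Z)^{-C}$ with $C$ large, the error
is at most half of $cZ/r$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{le:hyd}]
Let $\nu=(4h^2\mu)^{-1/2}$, and let $m$ be the number of $n\ge0$ with
$n+\frac12<\nu$. Then $|m-\nu|\le\frac12$, and $2h^2$ times the trace equals
\[
-\sum_{n=0}^{m-1}\frac1{n+\frac12}+\frac{m^2}{2\nu^2}
=-\ln m-2\ln2-\gamma_E+\frac{m^2}{2\nu^2}+O(m^{-2}).
\]
The function $-\ln s+s^2/2$ is stationary at $s=1$. So the right side is
$-\ln\nu-2\ln2-\gamma_E+\frac12+O(\nu^{-2})$, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:prop}]
1. For small $\kappa\eps$ the functional that defines $\psi$ is strictly convex.
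Its minimizer solves $\gamma''=-2\eps\nabla q(x_u+\gamma)$. With
$L=\max_u|\nabla q(x_u)|$, this equation and its derivative in $\eps$ give
$|\gamma|\le C\eps L$ and $|\partial_\eps\gamma|\le CL$. The claims about $\psi$
follow from
\[
\psi'=-\int_0^1[q(x_u+\gamma)-q(x_u)]\,du,\qquad
\psi''=-\int_0^1\nabla q(x_u+\gamma)\cdot\partial_\eps\gamma\,du .
\]
For $x=y$ we have $b_t=-t^{-2}\psi(t^2)$,
$\nabla b_t=\int_0^1[\nabla q(x+\gamma)-\nabla q(x)]\,du$ and
$|\partial_x\gamma|\le C\kappa t^2$. This gives \eqref{eq:bt}.

2. To prove \eqref{eq:prop} we may assume $t>0$, by time reversal. Rescaling
lengths by $(\hbar t)^{1/2}$ reduces the problem to $\hbar=t=1$, with
$|\nabla^2q|\le\beta$ and $|\nabla^3q|\le\beta M$, where $\beta=\kappa t^2$. Let
\[
g_s(x)=(1+is)^{-1}e^{-|x|^2/(4+4is)},\qquad
g_{s,z}(x)=e^{ip\cdot(x-a)}g_s(x-a),\quad z=(a,p).
\]
Then $i\partial_sg_s=-\Delta g_s$. Let $z(s)=\Phi_sz$ be the flow of $\dot a=2p$,
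$\dot p=-\nabla q(a)$, and let $\dot\alpha=p^2-q(a)$. A direct computation gives
\[
(i\partial_s-K)e^{i\alpha}g_{s,z(s)}=-e^{i\alpha}q_{a(s)}\,g_{s,z(s)},\qquad
q_a(x)=q(x)-q(a)-\nabla q(a)\cdot(x-a).
\]
The coherent states $g_{s,z}$ resolve the identity. Hence
$q_ag_{s,z}=\int c_{s,z}(\zeta)g_{s,z+\zeta}\,d\zeta$, where $c_{s,z}(\zeta)$ is a
constant times $(g_{s,z+\zeta},q_ag_{s,z})$. Write $\zeta=(a',p')$. Integrating by
parts up to three times, we find for $0\le s\le1$ that
\[
|c_{s,z}(\zeta)|\le m(\zeta):=C\beta e^{-c|a'|^2}
\min\{(1+|p'|)^{-2},M(1+|p'|)^{-3}\},\qquad\|m\|_1\le C\beta\ln M .
\]

3. Let $\varphi\in L^1\cap L^2$ with $\|\varphi\|_1=1$, and put
\[
u(s,z)=(\varphi,e^{-i(1-s)K}g_{s,z}),\qquad
u_0(s,z)=e^{i\alpha}(\varphi,g_{1,\Phi_{1-s}z}),
\]
where $\alpha$ is the action accumulated from time $s$ to time $1$. Duhamel's
formula gives
\[
|u-u_0|(s,z)\le\int_s^1\!\!\int m(\zeta)\,|u(s',\Phi_{s'-s}z+\zeta)|\,d\zeta\,ds' .
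\]
Since $u$ is bounded, we can iterate:
\[
|u-u_0|(0,z)\le\sum_{n\ge1}\int_{0<s_1<\dots<s_n<1}\int\prod_{j=1}^nm(\zeta_j)
\int|\varphi(x)||g_1(x-a_n)|\,dx\,d\zeta\,ds .
\]
Here $a_n$ is the position at time $1$ of the trajectory that starts at $z$ and
jumps by $\zeta_j$ at time $s_j$.

Let $z=(y,p)$. The jumps do not depend on $p$. So the derivative $\mathcal J(s)$
of the position with respect to $p$ solves
$\ddot{\mathcal J}=-2\nabla^2q\,\mathcal J$, with $\mathcal J(0)=0$ and
$\dot{\mathcal J}(0)=2$. Both $\mathcal J(1)$ and $\dot{\mathcal J}(1)$ are
therefore $2+O(\beta)$. Thus $p\mapsto a_n$ is a diffeomorphism of $\R^2$ with
Jacobian at least $1$, and $\int|g_1(x-a_n)|\,dp\le C$. It follows that
\[
\int|u-u_0|(0,y,p)\,dp\le C(e^{\|m\|_1}-1)\le C\beta\ln M .
\]

4. Every Schwartz function satisfies
$f=(2\pi)^{-2}\int(\int f(y)g_{0,(y,p)}\,dy)\,dp$ in $L^2$. By Step 3, up to an
operator of norm $C\beta\ln M$ from $L^1$ to $L^\infty$, the kernel of $e^{-iK}$ is
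\[
(2\pi)^{-2}\int e^{i\alpha}g_{1,\Phi_1(y,p)}(x)\,dp .
\]
We take the endpoint $a$ as the integration variable, so that
$dp=\frac14(1+O(\beta))\,da$. Write $S(a)=S(1,a,y)$. Then $\alpha=S(a)$, the final
momentum is $\nabla S(a)$, and
$\nabla^2S=\frac12\dot{\mathcal J}(1)\mathcal J(1)^{-1}=\frac12+O(\beta)$. The
phase is thus
\[
S(a)+\nabla S(a)\cdot(x-a)=S(x)-\tfrac14|x-a|^2+O(\beta|x-a|^2).
\]
Since $\int e^{-i|v|^2/4}g_1(v)\,dv=4\pi/i$, the displayed kernel equals
$(4\pi i)^{-1}e^{iS(x)}+O(\beta)$. This proves \eqref{eq:prop}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:ref}]
We drop the index $\lambda$.

1. The function $V_-$ is bounded and vanishes on $|x|\le c_0$. So
$g=-\rho_**V_-$ is smooth on $|x|\le c_0/2$, with uniformly bounded derivatives.
In particular $\rho=\rho_*-g/2\pi$ is uniformly Lipschitz on
$c_0/16\le|x|\le c_0/2$.

The function $\eta_h*V_-$ is supported in $|y|\ge c_0/2$. For such $y$ and complex
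$|r|\le c_0/8$,
\[
t^2+(r-y_1)^2+y_2^2=(t^2+|y|^2)(1+\eps)\qquad\text{with }|\eps|\le9/16 .
\]
Inserting this into the formula for $\rho_*$ gives the bounded holomorphic
extension of $(\eta_h*g)(r,0)$.

2. We show that
\begin{equation}\label{eq:lip}
|\nabla\rho|\le C|x|^{-3}\qquad\text{for }|x|\ge c_0/16 .
\end{equation}
Fix a small constant $\ell\le c_0/100$. With a smooth cutoff, split
$|x|^{-1}=k_0+k_1$, where $k_0\ge0$ is supported in $|x|\le\ell$,
$\|k_0\|_1\le2\pi\ell$, and $|\nabla^jk_1|\le C(1+|x|)^{-1-j}$. Then
$V=\Phi-k_0*\rho$, with $\Phi=|x|^{-1}-\mu-k_1*\rho$. From $\rho\le\rho_*$ and
$V\le2\pi\rho_*$ we get, for $|x|\ge c_0/16$,
\begin{equation}\label{eq:Phi}
\Phi\le C|x|^{-3},\qquad|\nabla\Phi|\le C|x|^{-2},\qquad
|\nabla^2\Phi|+|\nabla^3\Phi|\le C|x|^{-3}.
\end{equation}
Suppose that $|x|\ge c_0/8$ and $\Phi(x)\ge0$. Taylor's formula on $B(x,\ell)$ and
the first and last bounds in \eqref{eq:Phi} then force
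$|\nabla\Phi(x)|\le C|x|^{-3}$. Thus $|\nabla\Phi_+|\le C|x|^{-3}$ for
$|x|\ge c_0/8$.

Since $k_0*\rho\ge0$, we have $2\pi\rho=[\Phi_+-k_0*\rho]_+$. For $|e|\le\ell$,
the function $\delta_e=|\rho(\cdot+e)-\rho|$ therefore satisfies
\[
2\pi\delta_e\le C|e||x|^{-3}+k_0*\delta_e\qquad\text{on }|x|\ge c_0/4 .
\]
The number $M_e=\sup_{|x|\ge c_0/4}|x|^3\delta_e$ is finite because
$\rho\le\rho_*$. Using Step 1 for the points with $|x|<c_0/4$ that enter the
convolution, we obtain $M_e\le C|e|+2\ell M_e$. For $\ell\le1/4$ this proves
\eqref{eq:lip}.

3. We have $g=2\pi\rho_*-\Phi+k_0*\rho$. By Step 1, \eqref{eq:lip} and
\eqref{eq:Phi}, $g$ is globally Lipschitz, uniformly in $\lambda$. If $C_1-1$
bounds the Lipschitz constants, then \eqref{eq:ref} holds, and
$h^2\le U_\lambda\le C(1+|x|^{-1})$.

It remains to bound the derivatives. We have
$|\nabla^jU_*|+|\nabla^j\rho_*|\le C|x|^{-1-j}$, and Step 1 covers
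$|x|\le c_0/4$. For $|x|\ge c_0/4$ we use \eqref{eq:Phi} and
\[
|\nabla^j(\eta_h*k_0*\rho)|\le C|x|^{-3}\,\|\nabla^{j-1}(\eta_h*k_0)\|_1,
\]
which follows from \eqref{eq:lip}. The last norm is at most $C$, $C\Lambda$ and
$h^{-C}$ for $j=1,2,3$, respectively. So $U_\lambda$ is admissible.
\end{proof}

\end{document}
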